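\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{An excision approach to $K$-regularity of commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

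\begin{abstract}
A theorem of Vorst says that a $K_{m+1}$-regular ring is $K_m$-regular.
We show that the converse fails for commutative rings in every degree and
every characteristic: for each integer $m$ and each field, there is an
integral domain containing that field which is $K_m$-regular but not
$K_{m+1}$-regular. In particular, $K_2$-regularity, which forces smoothness
for several large classes of affine varieties, does not force homotopy
invariance of $K$-theory for general commutative rings.

In characteristic zero, we determine all sequences of abelian groups which
occur as the groups $NK_n(R)$, $n \in \Z$, of a commutative ring $R$.
It turns out that the groups in different degrees are completely
independent. Our examples are not noetherian.
\end{abstract}

\section{Introduction}
The aim of this paper is to find out in which degrees the algebraic
$K$-theory of a commutative ring can fail to be homotopy invariant.
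This failure is measured by the groups
\[
NK_n(R) = \Ker\left(K_n(R[t]) \xrightarrow{t \mapsto 0} K_n(R)\right),
\qquad n \in \Z,
\]
of Bass \cite{Bass}. One calls $R$ {\sl $K_m$-regular} if
$K_m(R) \to K_m(R[t_1, \dots, t_r])$ is bijective for all $r$, and
{\sl $K$-regular} if this holds for all $m$. Regular noetherian rings are
$K$-regular by the work of Bass and Quillen \cite{QuillenK}.
Vorst \cite{Vorst1} showed that these conditions form a chain:
\begin{equation}\label{eqn:chain}
R \ \text{is $K_{m+1}$-regular} \ \Longrightarrow \
R \ \text{is $K_m$-regular}
\end{equation}
(see \cite{DW} for the lower $K$-groups). In low degrees, the implication
is known to be strict. The dual numbers are $K_0$-regular but not
$K_1$-regular, and a nodal affine curve over $\Q$ is $K_1$-regular but not
$K_2$-regular ({\sl cf.} \cite{Vorst1}, \cite{Vorst2}). The suspension of
rings moves these examples into all higher degrees, but it destroys
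commutativity.

For commutative rings in higher degrees, the known results point in the
other direction. Vorst conjectured that a $K_{d+1}$-regular affine variety
of dimension $d$ is regular. This was proved in characteristic zero by
Corti\~nas, Haesemeyer and Weibel \cite{CHW}, and over perfect fields of
positive characteristic by Kerz, Strunk and Tamme \cite{KST}, after work of
Geisser and Hesselholt \cite{GH}. It has recently become clear that in
characteristic zero, the dimension is often irrelevant. Haesemeyer and
Weibel \cite{HW} showed that $K_2$-regular affine varieties are normal.
Such varieties are even smooth if they are local complete intersections
(Shen \cite{Shen}), if they are toric (Haesemeyer and Henderson-Walshe
\cite{HHW}), or if they have finite quotient singularities (Satriano and
Shen \cite{SS}). As is pointed out in \cite{HHW}, there is no example showing
that Vorst's bound is sharp in any dimension above one. Indeed, as far as we
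know, no commutative ring of any kind has been shown to be $K_2$-regular
without being $K$-regular. One is thus led to ask whether the chain
\eqref{eqn:chain} collapses.

\begin{ques}\label{ques:main}
Is every $K_2$-regular commutative ring $K$-regular? If not, is there some
integer $m$ such that every $K_m$-regular commutative ring is $K$-regular?
\end{ques}

A question in the opposite direction goes back to Bass
\cite[Question~(VI)$_n$]{Bass73}. For commutative $\Q$-algebras, it asks
whether $NK_n(R) = 0$ implies $NK_{n-1}(R) = 0$
({\sl cf.} \cite[Theorem~0.1]{CHWW}). Corti\~nas, Haesemeyer, Walker and
Weibel \cite{CHWW2} gave a counterexample for $n = 0$. In characteristic
zero, both questions are instances of the following one.

\begin{ques}\label{ques:real}
Which sequences of abelian groups are of the form
$\left(NK_n(R)\right)_{n \in \Z}$ for a commutative $\Q$-algebra $R$?
\end{ques}

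We answer Questions~\ref{ques:main} and~\ref{ques:real} in this paper.
Our main result, Theorem~\ref{thm:main1}, says that for every $m \in \Z$ and
every field $k_0$, there is an integral domain containing $k_0$ which is
$K_m$-regular but not $K_{m+1}$-regular. Our second result,
Theorem~\ref{thm:main2}, says that a sequence occurs in
Question~\ref{ques:real} if and only if each of its terms is either zero or
an infinite-dimensional $\Q$-vector space.

Let us describe the steps of the proof. The excision theorem of Suslin and
Wodzicki is used throughout, and we recall it in Section~\ref{section:prelims}.
Our starting point is a non-reduced algebra $A$ with trivial cotangent
complex. The existence of such an algebra is not new. It is due to Gabber in
positive characteristic ({\sl cf.} \cite{Bhatt}), and it was recently
established in characteristic zero in \cite{QB}. We give a short
construction, valid in all characteristics, in Section~\ref{section:nil}.
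The first nonzero group $NK_n(A)$ is in degree one, and the task is to move
it to any other degree.

Moving it down is a matter of taking kernels. To move it up, we use the fact
that the translation $x \mapsto x+1$ of the affine line over $\Q$ fixes the
form $dx$ but fixes no non-constant function. Hence the homotopy equalizer
of the translation and the identity, once the constants are removed, raises
degrees by one. This and a substitute in positive characteristic are worked
out in Section~\ref{section:diff}.

It remains to realize iterated homotopy equalizers by actual commutative
rings. Polynomial homotopies are of no use here, since $NK$ is not homotopy
invariant. Instead, we show in Section~\ref{section:covers} that every
countable algebra with flat cotangent complex is the quotient of an
ind-smooth algebra by an ideal which satisfies excision. In
Section~\ref{section:frames}, these covers are assembled into cubical
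diagrams which play the role of path spaces. The two theorems are then
deduced in Sections~\ref{section:main} and~\ref{section:zero}.

We should point out the limits of these results. The domains we construct
contain nonzero proper idempotent ideals, so they are not noetherian. We do
not settle Question~\ref{ques:main} for noetherian rings or for affine
varieties. Our examples show that a positive answer for those classes would
have to depend on their finiteness properties.

\section{Conventions and preliminary results}\label{section:prelims}
We work over a countable perfect field $k$. In characteristic zero, we take
$k = \Q$. In characteristic $p > 0$, we take for $k$ the perfect closure of
the rational function field $\F_p(u)$. Unadorned tensor products,
differentials $\Omega^*_R$ and cotangent complexes $L_R$ are taken over $k$.
An {\sl algebra} is a commutative unital $k$-algebra. When a unit is not
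required, we speak of a {\sl non-unital algebra}. An algebra is
{\sl ind-smooth} if it is a filtered colimit of smooth algebras. This class
is closed under finite products, tensor products and filtered colimits, and
it contains every field extension of $k$. If $U$ is ind-smooth, then
$NK_*(U) = 0$ and $L_U$ is a flat module placed in degree zero.

For a non-unital algebra $J$, we put $K_n(J) = K_n(k \ltimes J, J)$ and define
$NK_n(J)$ accordingly. This agrees with the usual definition if $J$ has a
unit. The zero homomorphism induces zero on these groups.

\begin{defn}
A non-unital algebra $J$ is {\sl Tor-unital} if
$\Tor_i^{\Z \ltimes J}(\Z, \Z) = 0$ for all $i > 0$, that is, if
$J \lotimes_{\Z \ltimes J} \Z \simeq 0$. A homomorphism of non-unital
algebras is {\sl admissible} if it is surjective and its kernel is
Tor-unital.
\end{defn}

The following theorem is due to Suslin \cite{Suslin}, and to Suslin and
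Wodzicki \cite{SW} for $\Q$-algebras. The case $n \le 0$ is due to Bass
\cite{Bass}. See \cite{Tamme} for a proof in all degrees.

\begin{thm}\label{thm:excision}
If $J$ is Tor-unital and is an ideal in a unital ring $R$, then
$K_n(\Z \ltimes J, J) \to K_n(R,J)$ is bijective for all $n \in \Z$.
\end{thm}

In the commutative case, Tor-unitality can be tested in any ambient ring.
The analogous statement for pro-rings is due to Morrow \cite{Morrow}.

\begin{lem}\label{lem:ambient}
Let $J$ be an ideal in an algebra $R$ and let $\ov{R} = R/J$. Then the
following are equivalent. \\
$(i)$ $J$ is Tor-unital. \\
$(ii)$ $J \lotimes_R \ov{R} \simeq 0$. \\
$(iii)$ $L_{\ov{R}/R} \simeq 0$.
\end{lem}
\begin{proof}
Put $\wt{J} = \Z \ltimes J$, $C = J \lotimes_R \ov{R}$ and
$D = R \lotimes_{\wt{J}} \Z$. Then
$J \lotimes_{\wt{J}} \Z \simeq J \lotimes_R D$. As $\wt{J}$ is commutative,
the $R$-modules $H_q(D)$ are killed by $J$. Moreover, $H_0(D) = \ov{R}$.
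We thus have a first quadrant spectral sequence
\[
E^2_{i,q} = H_i\left(C \lotimes_{\ov{R}} H_q(D)\right) \Rightarrow
H_{i+q}\left(J \lotimes_{\wt{J}} \Z\right).
\]
If $C \simeq 0$, the abutment vanishes. Otherwise, let $i$ be minimal with
$H_i(C) \neq 0$. The columns to the left of the $i$th one vanish, so
$E^2_{i,0} = H_i(C)$ survives. Hence $(i)$ and $(ii)$ are equivalent.

Condition $(ii)$ says that $\ov{R} \lotimes_R \ov{R} \simeq \ov{R}$. If it
holds, then Tor-independent base change gives
$L_{\ov{R}/R} \simeq L_{\ov{R}/R} \lotimes_R \ov{R} \simeq
L_{\ov{R}/\ov{R}} \simeq 0$. The converse follows from Quillen's spectral
sequence \cite[Theorem~6.3]{QuillenL}, which starts from the homology of the
derived symmetric powers of $L_{\ov{R}/R}$ and converges to
$\Tor^R_*(\ov{R}, \ov{R})$.
\end{proof}

\begin{cor}\label{cor:perm}
Unital algebras are Tor-unital. The class of Tor-unital algebras is closed
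under extensions, filtered colimits, and tensor products with unital
algebras. The class of admissible maps is closed under composition,
pull-back, filtered colimits, and tensor products with unital algebras.
\end{cor}
\begin{proof}
We use condition $(iii)$ of Lemma~\ref{lem:ambient} for $k \ltimes J \to k$.
If $J$ is unital, this map is a projection onto a direct factor. For an
extension $0 \to J' \to J \to J'' \to 0$, apply the transitivity triangle to
$k \ltimes J \to k \ltimes J'' \to k$. The cotangent complex also commutes
with filtered colimits and flat base change. The last assertion follows from
the preceding one, since a pull-back does not change the kernel.
\end{proof}

Let $J \to J''$ be admissible with kernel $J'$. By
Theorem~\ref{thm:excision} and Corollary~\ref{cor:perm}, we obtain for every
algebra $U$ a long exact sequence
\begin{multline}\label{eqn:LES}
\cdots \to NK_n(J' \otimes U) \to NK_n(J \otimes U) \\
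\to NK_n(J'' \otimes U) \to NK_{n-1}(J' \otimes U) \to \cdots.
\end{multline}
It is natural in $U$ and in the extension. Since $K$-theory commutes with
filtered colimits, it follows that $NK_n(- \otimes U)$ commutes with direct
sums of Tor-unital algebras.

We shall also need the action of the ring $W(k)$ of big Witt vectors, due to
Stienstra and Weibel ({\sl cf.} \cite{WeibelW}).

\begin{thm}\label{thm:Witt}
For an algebra $B$, the group $NK_n(B)$ is a continuous $W(k)$-module,
naturally in $B$. For $c \in k$, the substitution $t \mapsto ct$ acts as the
Teichm\"uller element $[c]$. The group $NK_n(B)$ is a $\Q$-vector space in
characteristic zero and a $p$-primary torsion group in characteristic $p$.
\end{thm}

\begin{lem}\label{lem:unit}
If $c \in k^*$ is not a root of unity, then $[c] - 1$ is a unit of $W(k)$.
\end{lem}
\begin{proof}
The ring $W(k)$ is complete for its usual filtration. The $i$th graded piece
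is a copy of $k$, on which a Witt vector acts through its $i$th ghost
component. For $[c]-1$, this component is $c^i - 1 \neq 0$.
\end{proof}

\section{A nil algebra with trivial cotangent complex}\label{section:nil}
In this section, we construct the algebra from which all our examples are
built. Fix a prime $\ell$ which is invertible in $k$. Two idempotents $e, f$
of an associative ring $C$ are {\sl orthogonal} if $ef = fe = 0$. By a
{\sl measure} on $C$, we mean a function $\mu$ from the idempotents of $C$
to a $k$-vector space such that $\mu(e+f) = \mu(e) + \mu(f)$ whenever $e$
and $f$ are orthogonal.

The next lemma is in the spirit of Greechie's orthomodular lattices without
states \cite{Greechie}. For states and small $\ell$, its first step is
contained in \cite[Proposition~6.5]{HH}.

\begin{lem}\label{lem:measure}
There is a nonzero countable associative unital $\F_\ell$-algebra $C$ such
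that $\mu(1) = 0$ for every measure $\mu$ on $C$.
\end{lem}
\begin{proof}
We first show that a measure $\mu$ on $M_3(\F_\ell)$ takes the same value on
the three diagonal matrix units. For a vector $v \in \F_\ell^3$ and a linear
form $\phi$ with $\phi(v) = 1$, let $e(v,\phi)$ be the idempotent
$y \mapsto \phi(y)v$ and put $\mu(v,\phi) = \mu(e(v,\phi))$. Suppose that
$\phi(v) = \psi(w) = 1$ and $\phi(w) = \psi(v) = 0$. Then
\[
e(v,\phi) + e(w,\psi) = e(v+w,\phi) + e(w,\psi-\phi),
\]
and both sides are sums of orthogonal idempotents. Hence
\begin{equation}\label{eqn:move}
\mu(v+w,\phi) - \mu(v,\phi) = \mu(w,\psi) - \mu(w,\psi-\phi).
\end{equation}
Fix $\phi \neq 0$ and a nonzero $w \in \Ker(\phi)$, and write $\delta(v)$
for the left side. If $z \in \Ker(\phi)$ is not a multiple of $w$, then
$v,w,z$ is a basis. So we can choose $\psi$ with $\psi(w) = 1$ and
$\psi(v) = \psi(z) = 0$, and \eqref{eqn:move} gives
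$\delta(v) = \delta(v+z)$. Applying this first with $z$ and then with $w-z$,
we get $\delta(v) = \delta(v+w)$. Therefore
\[
\ell \, \delta(v) = \sum_{i=0}^{\ell-1} \delta(v+iw) = 0,
\]
as the sum telescopes. Thus $\mu(v,\phi)$ depends only on $\phi$. By
\eqref{eqn:move}, it then has the same value for any two linearly
independent forms. This proves our assertion.

Now let $W = W_1 \oplus \cdots \oplus W_4$ be a sum of four
$\F_\ell$-vector spaces of countably infinite dimension, with projections
$e_1, \dots, e_4$. Each of the triples
\[
(e_1,e_2,e_3), \qquad (e_1,e_2,e_4), \qquad (e_1,e_2,e_3+e_4)
\]
is the triple of diagonal matrix units of a non-unital subring of $\End(W)$
isomorphic to $M_3(\F_\ell)$. Let $C$ be generated by these three subrings.
A measure $\mu$ on $C$ takes the same value on $e_1, \dots, e_4$ and on
$e_3+e_4$. This value must be zero, and so $\mu(1) = 0$.
\end{proof}

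\begin{prop}\label{prop:nil}
There is a countable algebra $A = k \oplus \fm$ such that $\fm$ is a nonzero
nil ideal and $L_A \simeq 0$.
\end{prop}
\begin{proof}
Let $C_n$ be the $n$th tensor power over $\F_\ell$ of the algebra $C$ of
Lemma~\ref{lem:measure}. Let $A_n$ be the $k$-vector space with a basis of
symbols $[e]$, one for each idempotent $e \in C_n$. Put
\[
[e][e'] = \begin{cases} [e+e'] & \text{if $e$ and $e'$ are orthogonal,} \\
0 & \text{otherwise.} \end{cases}
\]
A triple product of symbols, bracketed in either way, is nonzero exactly
when the three idempotents are pairwise orthogonal. So $A_n$ is an algebra
with unit $[0]$. The other symbols have square zero and span an ideal. The
rule $[e] \mapsto [e \otimes 1]$ defines an injective homomorphism
$\iota : A_n \to A_{n+1}$, and we let $A$ be the colimit. It remains to show
that
\[
\iota_* : H_j(L_{A_n}) \to H_j(L_{A_{n+1}})
\]
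is zero for all $n$ and $j$.

Write $B = A_{n+1}$. Let $f = (f_1, \dots, f_q)$ be a family of pairwise
orthogonal idempotents of $C$ with sum $1$, some of which may be zero. Define
\[
\Delta_f : A_n \to B^{\otimes q}, \qquad
[e] \mapsto [e \otimes f_1] \otimes \cdots \otimes [e \otimes f_q].
\]
If $e,e'$ are orthogonal, so are $e \otimes f_i$ and $e' \otimes f_i$ for all
$i$. If they are not, then $e \otimes f_i$ and $e' \otimes f_i$ are not
orthogonal whenever $f_i \neq 0$, and there is such an $i$. Hence $\Delta_f$
is an algebra homomorphism.

Regard $B$ as a $B^{\otimes q}$-algebra by multiplication. The $q$
inclusions $B \to B^{\otimes q}$ induce an equivalence
$L_B^{\oplus q} \simeq L_{B^{\otimes q}} \lotimes_{B^{\otimes q}} B$.
Thus $\Delta_f$ induces a map $H_j(L_{A_n}) \to H_j(L_B)^{\oplus q}$. Denote
its components by
\[
\mu_1(f), \dots, \mu_q(f) \in \Hom_k\left(H_j(L_{A_n}), H_j(L_B)\right).
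\]

A map $\pi : \{1, \dots, q\} \to \{1, \dots, q'\}$ gives a new family
$\pi_*f$, by summing over the fibers. It also gives a homomorphism
$\pi_* : B^{\otimes q} \to B^{\otimes q'}$, which carries the $i$th
inclusion to the $\pi(i)$th one and commutes with the multiplication maps.
We have $\pi_* \circ \Delta_f = \Delta_{\pi_*f}$, and hence
\[
\mu_h(\pi_*f) = \sum_{\pi(i) = h} \mu_i(f).
\]
It follows that $\mu_i(f) = \mu(f_i)$, where $\mu(g) = \mu_1(g,1-g)$.
Applying the formula to $f = (g,g',1-g-g')$, we see that $\mu$ is a measure
on $C$. Applying it to $f = (1)$, for which $\Delta_f = \iota$, we get
$\mu(1) = \iota_*$. So $\iota_* = 0$ by Lemma~\ref{lem:measure}.
\end{proof}

\section{$NK$-groups and difference operators}\label{section:diff}
We fix $A$ as in Proposition~\ref{prop:nil}. For an ind-smooth algebra $U$
and $n \in \Z$, we put
\[
E_n(U) = NK_{n+1}(A \otimes U).
\]
These functors commute with finite products and filtered colimits. Our goal
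in this section is to recover $E_{n-1}$ from $E_n$ as the kernel of a
surjective difference operator.

\begin{lem}\label{lem:E}
Let $U$ be an ind-smooth algebra. \\
$(i)$ $E_n(U) = 0$ for $n < 0$, and $E_0(U) \neq 0$ if $U \neq 0$. \\
$(ii)$ If $k = \Q$, there are natural isomorphisms
$E_n(U) \cong \fm \otimes t\Q[t] \otimes \Omega^n_U$.
\end{lem}
\begin{proof}
The functors $K_j$ with $j \le 0$ do not change when one divides by a nil
ideal. This gives the vanishing in $(i)$. If $0 \neq a \in \fm$, the unit
$1+at$ defines an element of $NK_1(A \otimes U)$ with nontrivial determinant.

For $(ii)$, note that $A$ is a filtered union of finite-dimensional local
algebras and that $NK_*(U) = 0$. Goodwillie's theorem \cite{Goodwillie}
identifies the rational relative $K_{n+1}$ of a nilpotent ideal with its
relative $HC_n$. Since our groups are already rational, it gives
\[
E_n(U) \cong NHC_n(A \otimes U, \fm \otimes U) \cong
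HH_n(A \otimes U, \fm \otimes U) \otimes t\Q[t],
\]
where the second isomorphism is \cite[(1.2)]{CHWW}. The Hochschild homology
of a $\Q$-algebra is the sum of the shifted homology groups of the exterior
powers of its cotangent complex ({\sl cf.} \cite{QuillenL}, \cite{Loday}).
So $HH_*(A) = A$ and $HH_*(U) = \Omega^*_U$. We conclude by the K\"unneth
formula.
\end{proof}

\begin{prop}\label{prop:diff}
There is a countable ind-smooth algebra $S$, with an automorphism $\sigma$
and an augmentation $\varepsilon : S \to k$, for which there are exact
sequences
\[
0 \to E_{n-1}(U) \to E_n(S \otimes U)
\xrightarrow{(\sigma - 1, \ \varepsilon)} E_n(S \otimes U) \oplus E_n(U) \to 0,
\]
for all $n \in \Z$, natural in the ind-smooth algebra $U$.
\end{prop}
\begin{proof}
Suppose first that $k = \Q$. We take $S = \Q[x]$, $\sigma(x) = x+1$ and
$\varepsilon(x) = 0$. The operator $f(x) \mapsto f(x+1) - f(x)$ on $\Q[x]$ is
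surjective with kernel $\Q$. Hence
\[
(\sigma - 1, \varepsilon) : \Omega^*_S \to \Omega^*_S \oplus \Q
\]
is surjective with kernel $\Q \, dx$. We now tensor with
$\fm \otimes t\Q[t] \otimes \Omega^*_U$ and apply Lemma~\ref{lem:E}.

Suppose next that $k$ has characteristic $p$. Write $\mathcal{C}(\Z_p, -)$
for the locally constant functions on the $p$-adic integers. Let $\rho$ be
the automorphism $x \mapsto ux$ of $k[x,x^{-1}]$. We take
\[
S = \mathcal{C}\left(\Z_p, k[x,x^{-1}]\right), \qquad
(\sigma f)(a) = \rho(f(a+1)), \qquad \varepsilon(f) = f(0)|_{x=1}.
\]
Put $M = E_n(U[x,x^{-1}])$. Then $E_n(S \otimes U) = \mathcal{C}(\Z_p, M)$,
and $\sigma$ and $\varepsilon$ act by the same formulas. The fundamental
theorem of $K$-theory ({\sl cf.} \cite[Theorem~V.8.2]{Kbook}) gives a natural
decomposition
\[
M = M_0 \oplus M_+ \oplus M_-, \qquad
M_0 = E_n(U) \oplus \{x\} \cdot E_{n-1}(U).
\]
Here, multiplication by $\{x\} \in K_1(k[x,x^{-1}])$ is injective, and $M_+$
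and $M_-$ are the kernels of the maps from $E_n(U[x])$ and $E_n(U[x^{-1}])$
to $E_n(U)$ which send the variable to zero. Since
$\rho\{x\} = \{x\} + \{u\}$, all three summands are stable under $\rho$, and
$(\rho - 1)^2 = 0$ on $M_0$.

By Theorem~\ref{thm:Witt}, applied with respect to the variable $x^{\pm 1}$,
the group $M_{\pm}$ is a $W(k)$-module on which $\rho$ acts as $[u^{\pm 1}]$.
If $q$ is a power of $p$, then $\sigma^q - 1$ acts on the functions
$\Z/q \to M_{\pm}$ as $[u^{\pm q}] - 1$. This is bijective by
Lemma~\ref{lem:unit}, and hence so is its factor $\sigma - 1$. Thus
$\sigma - 1$ is bijective on $\mathcal{C}(\Z_p, M_{\pm})$.

We next claim that the map
\begin{equation}\label{eqn:initial}
\mathcal{C}(\Z_p, M_0) \to \mathcal{C}(\Z_p, M_0) \oplus M_0, \qquad
f \mapsto \left(\sigma f - f, \ f(0)\right)
\end{equation}
is bijective. A preimage $f$ of a pair $(g,b)$ must satisfy
\[
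f(0) = b, \qquad f(a+1) = \gamma_a(f(a)), \qquad \text{where} \
\gamma_a(y) = \rho^{-1}(y + g(a)).
\]
These equations determine $f$ on the non-negative integers, which are dense
in $\Z_p$. So we only have to check that their solution is periodic, with
period a power of $p$. Let $G \subseteq M_0$ be generated by $b$, the values
of $g$, and the images of these elements under $\rho$. It is a finite
$p$-group by Theorem~\ref{thm:Witt}. As $(\rho - 1)^2 = 0$, the map $\rho$
restricts to an automorphism of $G$ of $p$-power order. Hence all the
$\gamma_a$ lie in the finite $p$-group $G \rtimes \langle \rho|_G \rangle$.
Let $q$ be a power of $p$ which is a period of $g$, and let $q'$ be the order
of $\gamma_{q-1} \cdots \gamma_0$. Then $qq'$ is a period of $f$. This proves
the claim.

We conclude that $\sigma - 1$ is surjective on $\mathcal{C}(\Z_p, M)$, and
that evaluation at $0$ identifies its kernel with $M_0$. On this kernel,
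$\varepsilon$ becomes the projection $M_0 \to E_n(U)$. This projection is
surjective with kernel $\{x\} \cdot E_{n-1}(U)$, and the proposition follows.
\end{proof}

\section{Ind-smooth covers of some singular algebras}\label{section:covers}
We say that an algebra $R$ has {\sl flat cotangent complex} if $L_R$ is
equivalent to a flat module in degree zero. This means that
$H_i(L_R \lotimes_R M) = 0$ for all $i > 0$ and all $R$-modules $M$.
In this section, we show that such algebras have admissible covers by
ind-smooth algebras, and that they can be glued along admissible maps.

\begin{prop}\label{prop:cover}
Let $R$ be a countable algebra with flat cotangent complex. Then there is an
admissible homomorphism $P \to R$, where $P$ is countable and is a filtered
colimit of polynomial algebras.
\end{prop}
\begin{proof}
Write $R = Q/J$ with $Q = k[x_1, x_2, \dots]$. Since $H_1(L_R) = 0$, the
sequence
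\[
0 \to J/J^2 \xrightarrow{d} \Omega^1_Q \otimes_Q R \to \Omega^1_R \to 0
\]
is exact. Its middle term is free and its last term is flat. Let $\Gamma$ be
a finite subset of $J$. By Villamayor's criterion for flatness
({\sl cf.} \cite[Theorem~4.23]{Lam}), there is an $R$-linear map
$\beta : \Omega^1_Q \otimes_Q R \to J/J^2$ such that $\beta(dg)$ is the class
of $g$ for each $g \in \Gamma$. Choose $y_i \in J$ lifting $\beta(dx_i)$, and
define an endomorphism $\phi$ of $Q$ by $\phi(x_i) = x_i - y_i$. It commutes
with the projection to $R$. For $g \in \Gamma$, Taylor's formula gives
\[
\phi(g) \equiv g - \sum_i \frac{\partial g}{\partial x_i} y_i
\equiv 0 \pmod{J^2}.
\]

Now enumerate $J = \{g_1, g_2, \dots\}$. We choose inductively such
endomorphisms $\phi_1, \phi_2, \dots$ so that $\phi_n$ maps the finitely many
elements
\[
\phi_{n-1} \circ \cdots \circ \phi_i(g_j), \qquad 1 \le i,j \le n,
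\]
into $J^2$. (For $i = n$, this element is $g_j$.) Let $P$ be the colimit of
the sequence $Q \xrightarrow{\phi_1} Q \xrightarrow{\phi_2} \cdots$. The
kernel $I$ of the surjection $P \to R$ is the colimit of the copies of $J$,
and $I = I^2$ by construction.

In the triangle $L_P \lotimes_P R \to L_R \to L_{R/P}$, the first two terms
have homology only in degree zero. So $H_i(L_{R/P}) = 0$ for $i \ge 2$.
We also have $H_0(L_{R/P}) = 0$ and $H_1(L_{R/P}) = I/I^2 = 0$. Hence $I$ is
Tor-unital by Lemma~\ref{lem:ambient}.
\end{proof}

\begin{lem}\label{lem:glue}
Let $R \to R_i$ $(1 \le i \le q)$ be admissible homomorphisms of algebras
such that $R \to \prod_i R_i$ is injective. If each $R_i$ has flat cotangent
complex, then so does $R$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:ambient}, we have $L_R \lotimes_R R_i \simeq L_{R_i}$.
Hence $L_R \lotimes_R M$ has no higher homology if $M$ is a module over some
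$R_i$. Let $J_i$ be the kernel of $R \to R_i$. Any $R$-module $M$ has the
filtration
\[
M \supseteq J_1M \supseteq J_2J_1M \supseteq \cdots \supseteq
J_q \cdots J_1M = 0,
\]
whose $i$th quotient is an $R_i$-module. The lemma follows.
\end{proof}

\section{Cubical frames and their $NK$-groups}\label{section:frames}
We now organize the covers of Section~\ref{section:covers} into diagrams.
These are cubical versions of the resolutions of Dwyer and Kan \cite{DK},
and they are built by the usual induction for hypercoverings.

Let $s \ge 0$. An {\sl $s$-diagram} $F$ consists of non-unital algebras
$F_T$, indexed by the subsets $T \subseteq \{1, \dots, s\}$, and
homomorphisms
\[
d_i^0, d_i^1 : F_T \to F_{T \setminus \{i\}} \qquad (i \in T)
\]
such that $d_i^{\nu} d_j^{\nu'} = d_j^{\nu'} d_i^{\nu}$ for $i \neq j$.
Put $\square^T = [0,1]^T$. For a nonempty closed face $c$ of $\square^T$, let
$T(c)$ be the set of coordinates which are not constant on $c$. An inclusion
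of faces $c' \subseteq c$ gives a map $F_{T(c)} \to F_{T(c')}$, namely the
composite of the $d_i^{\nu}$, where $i \in T(c) \setminus T(c')$ and $\nu$ is
the value of the $i$th coordinate on $c'$. For a union of faces
$X \subseteq \square^T$, we put
\[
F(X) = \varprojlim_{c \subseteq X} F_{T(c)}.
\]
Thus $F(\square^T) = F_T$ and $F(\emptyset) = 0$. For $T = \emptyset$, the
cube is a point and its boundary is empty. These finite limits commute with
tensor products over $k$.

\begin{defn}\label{defn:frame}
An $s$-diagram $F$ is an {\sl $s$-frame of degree $m$} if the following
hold. \\
$(a)$ The map $F_T \to F(\partial \square^T)$ is admissible for every $T$. \\
$(b)$ Every $F_T$ embeds into a countable ind-smooth algebra. \\
$(c)$ For all $T$ and $n$, there are isomorphisms
\[
\theta_T : NK_n(F_T \otimes U) \xrightarrow{\cong} E_{n-m}(U),
\]
natural in the ind-smooth algebra $U$, such that
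$\theta_{T \setminus \{i\}} \circ d_i^{\nu} = \theta_T$.
\end{defn}

If a face $c$ is not contained in $X$ but its boundary is, then
\begin{equation}\label{eqn:attach}
F(X \cup c) = F(X) \times_{F(\partial c)} F_{T(c)}.
\end{equation}
Attaching one face at a time and using Corollary~\ref{cor:perm}, we deduce
from $(a)$ that $F(X') \to F(X)$ is admissible whenever $X \subseteq X'$.
In particular, every $F_T$ is Tor-unital.

\begin{lem}\label{lem:frame0}
For every $s \ge 0$, there is an $s$-frame of degree zero.
\end{lem}
\begin{proof}
We first construct an $s$-diagram $P$ of countable ind-smooth algebras with
compatible unital maps $P_T \to A$. For such a diagram, let $P_A(X)$ denote
the limit of the $P_{T(c)}$, $c \subseteq X$, in the category of algebras
mapping to $A$. Its elements consist of an element of $A$ together with a
compatible family of lifts to the $P_{T(c)}$. In particular,
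$P_A(\emptyset) = A$. We shall arrange that each
$P_T \to P_A(\partial \square^T)$ is admissible.

Suppose that this has been done for all proper subsets of $T$. Then the
countable algebra $B = P_A(\partial \square^T)$ is defined. We claim that it
has flat cotangent complex. If $T = \emptyset$, then $B = A$ and $L_B \simeq 0$.
Otherwise, $B$ embeds into the product of the algebras $P_{T(c)}$, where $c$
runs over the faces of codimension one. Each projection
$B \to P_A(c) = P_{T(c)}$ is admissible, by the analogue of
\eqref{eqn:attach} for $P_A$ and induction. So the claim follows from
Lemma~\ref{lem:glue}. We now take for $P_T \to B$ a cover as in
Proposition~\ref{prop:cover}. The maps $d_i^{\nu}$ are its composites with
the above projections. This completes the construction of $P$.

Put $F_T = \Ker(P_T \to A)$. Then $F(X) = \Ker(P_A(X) \to A)$. Hence
$F_T \to F(\partial \square^T)$ is surjective and has the same kernel as
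$P_T \to P_A(\partial \square^T)$. This proves $(a)$, and $(b)$ is clear.
The map $P_T \to P_A(\emptyset) = A$ is admissible, and
$NK_*(P_T \otimes U) = 0$ for ind-smooth $U$. So the boundary map
\[
E_n(U) = NK_{n+1}(A \otimes U) \to NK_n(F_T \otimes U)
\]
in \eqref{eqn:LES} is bijective. Its inverse $\theta_T$ satisfies $(c)$ by
naturality.
\end{proof}

The following is the main result of this section. It says that one can use
up one direction of the cube in order to change the degree.

\begin{prop}\label{prop:shift}
Let $s \ge 1$ and suppose that there is an $s$-frame of degree $m$. Then
there are $(s-1)$-frames of degrees $m+1$ and $m-1$.
\end{prop}
\begin{proof}
Let $F$ be the given frame. We treat the two cases together, using two
algebras $B, B'$ and two homomorphisms $\tau_0, \tau_1 : B \to B'$ which need
not preserve units. For degree $m+1$, we take
\[
B = S, \qquad B' = S \times k, \qquad \tau_0 = ({\rm id}, 0), \qquad
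\tau_1 = (\sigma, \varepsilon),
\]
with the notation of Proposition~\ref{prop:diff}. For degree $m-1$, we take
$B = 0$ and $B' = k$. For $T \subseteq \{1, \dots, s-1\}$, write
$T^+ = T \cup \{s\}$ and put
\[
F'_T = \left\{(a,b) \in (F_T \otimes B) \times (F_{T^+} \otimes B') \ | \
d_s^{\nu} b = \tau_{\nu} a \ \text{for} \ \nu = 0,1 \right\}.
\]
The maps $d_i^{\nu}$ with $i < s$ make $F'$ an $(s-1)$-diagram. It clearly
satisfies $(b)$.

We next verify $(a)$. Put $X = \partial \square^T$. Since limits commute with
each other, $F'(X)$ consists of the pairs
\[
(a,b) \in \left(F(X) \otimes B\right) \times
\left(F(X \times [0,1]) \otimes B'\right)
\]
such that $b$ restricts to $\tau_{\nu} a$ on $X \times \{\nu\}$. Define
\[
G = (F_T \otimes B) \times_{F(X) \otimes B} F'(X).
\]
The map $G \to F'(X)$ is a pull-back of $F_T \otimes B \to F(X) \otimes B$,
so it is admissible. An element of $G$ is a pair $(a,b)$ with
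$a \in F_T \otimes B$ and $b \in F(X \times [0,1]) \otimes B'$. The three
elements $b$, $\tau_0 a$ and $\tau_1 a$ glue along the decomposition
\[
\partial \square^{T^+} = (X \times [0,1]) \cup (\square^T \times \{0\}) \cup
(\square^T \times \{1\}).
\]
This defines a homomorphism $G \to F(\partial \square^{T^+}) \otimes B'$, and
$F'_T \to G$ is the pull-back along it of the admissible map
$F_{T^+} \otimes B' \to F(\partial \square^{T^+}) \otimes B'$. Hence the
composite $F'_T \to G \to F'(X)$ is admissible.

It remains to verify $(c)$. The map
\[
(d_s^0, d_s^1) : F_{T^+} \to F(\square^T \times \{0,1\}) = F_T \times F_T
\]
is admissible. Let $Z_T$ be its kernel. For any ind-smooth algebra $V$,
condition $(c)$ for $F$ identifies the map induced on $NK_n(- \otimes V)$
with the diagonal of $E_{n-m}(V)$. So \eqref{eqn:LES} gives isomorphisms
\begin{equation}\label{eqn:Z}
NK_{n-1}(Z_T \otimes V) \cong E_{n-m}(V),
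\end{equation}
under which the boundary map becomes $(y_0,y_1) \mapsto y_1 - y_0$.

By definition of $F'_T$, there is an extension
\[
0 \to Z_T \otimes B' \to F'_T \to F_T \otimes B \to 0,
\]
which is the pull-back along $(\tau_0,\tau_1)$ of
\[
0 \to Z_T \otimes B' \to F_{T^+} \otimes B' \to
(F_T \otimes B') \times (F_T \otimes B') \to 0.
\]
Using \eqref{eqn:Z} with $V = B' \otimes U$ and the naturality of
\eqref{eqn:LES}, we obtain an exact sequence
\begin{multline}\label{eqn:MV}
E_{n+1-m}(B \otimes U) \xrightarrow{\tau_1 - \tau_0}
E_{n+1-m}(B' \otimes U) \to NK_n(F'_T \otimes U) \\
\to E_{n-m}(B \otimes U) \xrightarrow{\tau_1 - \tau_0} E_{n-m}(B' \otimes U).
\end{multline}
It is natural in $U$. The maps $d_i^{\nu}$ with $i < s$ induce morphisms
between these sequences which are the identity on all the $E$-terms.

In the first case, we project onto the two factors of $B' = S \times k$. The
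components of $\tau_0$ and $\tau_1$ are either unital or zero, so
$\tau_1 - \tau_0$ is the map $(\sigma - 1, \varepsilon)$ of
Proposition~\ref{prop:diff}. It is surjective in every degree, and we get
$NK_n(F'_T \otimes U) \cong E_{n-m-1}(U)$. In the second case, $B = 0$ and
\eqref{eqn:MV} gives $NK_n(F'_T \otimes U) \cong E_{n-m+1}(U)$. In both
cases, these isomorphisms satisfy $(c)$.
\end{proof}

\begin{cor}\label{cor:Jm}
For every $m \in \Z$, there is a Tor-unital algebra $J_m$ which embeds into a
countable ind-smooth algebra and satisfies
\[
NK_n(J_m \otimes U) \cong E_{n-m}(U)
\]
for all $n \in \Z$ and all ind-smooth algebras $U$.
\end{cor}
\begin{proof}
Start with an $|m|$-frame of degree zero, given by Lemma~\ref{lem:frame0}.
Applying Proposition~\ref{prop:shift} $|m|$ times, we obtain a $0$-frame $F$
of degree $m$. We take $J_m = F_{\emptyset}$.
\end{proof}

\section{$K$-regularity of integral domains}\label{section:main}
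In this section, we answer Question~\ref{ques:main}. We first pass from the
non-unital algebras $J_m$ to integral domains.

\begin{lem}\label{lem:domain}
Let $(m_{\alpha})$ be any family of integers. Then there is an algebra $R$
such that $R \otimes k'$ is a domain for every field extension $k'/k$, and
\[
NK_n(R \otimes U) \cong \bigoplus_{\alpha} E_{n - m_{\alpha}}(U)
\]
for all $n \in \Z$ and all ind-smooth algebras $U$.
\end{lem}
\begin{proof}
Embed $J_{m_{\alpha}}$ into a countable ind-smooth algebra $Q_{\alpha}$, and
put
\[
J = \bigoplus_{\alpha} J_{m_{\alpha}}, \qquad
Q = k \ltimes \bigoplus_{\alpha} Q_{\alpha}.
\]
The algebra $Q$ is the filtered union, over the finite sets $\Lambda$ of
indices, of the subalgebras
$Q_{\Lambda} = k \ltimes \bigoplus_{\alpha \in \Lambda} Q_{\alpha} \cong
k \times \prod_{\alpha \in \Lambda} Q_{\alpha}$. So it is ind-smooth.

Choose covers $P_{\alpha} \to k \ltimes Q_{\alpha}$ as in
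Proposition~\ref{prop:cover}. For finite $\Lambda$, both maps in
\[
\bigotimes_{\alpha \in \Lambda} P_{\alpha} \to
\bigotimes_{\alpha \in \Lambda} (k \ltimes Q_{\alpha}) \to Q_{\Lambda}
\]
are admissible by Corollary~\ref{cor:perm}, the second being a projection
onto a direct factor. Passing to the colimit, we get an admissible map
$P = \bigotimes_{\alpha} P_{\alpha} \to Q$. Let $I$ be its kernel. As $P$ and
$Q$ are ind-smooth, \eqref{eqn:LES} shows that $NK_*(I \otimes U) = 0$.

Let $R \subseteq P$ be the preimage of $k \ltimes J \subseteq Q$. For finite
$\Lambda$, the ring
$\left(\bigotimes_{\alpha \in \Lambda} P_{\alpha}\right) \otimes k'$ is a
filtered colimit of polynomial rings over $k'$. Hence $P \otimes k'$ is a
domain, and so is its subring $R \otimes k'$. The maps
$R \to k \ltimes J \to k$ are admissible, with kernels $I$ and $J$.
Applying \eqref{eqn:LES} twice, we find
\[
NK_n(R \otimes U) \cong NK_n(J \otimes U) \cong
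\bigoplus_{\alpha} NK_n(J_{m_{\alpha}} \otimes U).
\]
We conclude by Corollary~\ref{cor:Jm}.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main1}
Let $k_0$ be any field and let $m \in \Z$. Then there is an integral domain
containing $k_0$ which is $K_m$-regular but not $K_{m+1}$-regular.
\end{thm}
\begin{proof}
Let $k$ be our ground field of the same characteristic as $k_0$, and let $k'$
be a field containing both. Let $R$ be given by Lemma~\ref{lem:domain} for
the family consisting of the single integer $m+1$. Then $R' = R \otimes k'$
is a domain containing $k_0$. Since $k$ is perfect, the algebras
$k'[t_1, \dots, t_r]$ are ind-smooth. By Lemma~\ref{lem:E}, we have
\[
NK_m(R'[t_1, \dots, t_r]) \cong E_{-1}(k'[t_1, \dots, t_r]) = 0
\]
for all $r \ge 0$. So $R'$ is $K_m$-regular. The same lemma shows that
$NK_{m+1}(R') \cong E_0(k') \neq 0$.
\end{proof}

\begin{remk}
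In this example, the kernel of $R' \to k'$ is nonzero and Tor-unital. It is
therefore a nonzero proper idempotent ideal in a domain, and it cannot be
finitely generated.
\end{remk}

\section{$NK$-groups in characteristic zero}\label{section:zero}
In characteristic zero, each $J_m$ has only one nonzero $NK$-group. This
allows us to answer Question~\ref{ques:real}.

\begin{thm}\label{thm:main2}
For a sequence $(G_n)_{n \in \Z}$ of abelian groups, the following are
equivalent. \\
$(i)$ There is an integral domain $R \supseteq \Q$ with $NK_n(R) \cong G_n$
for all $n$. \\
$(ii)$ There is a commutative $\Q$-algebra $R$ with $NK_n(R) \cong G_n$ for
all $n$. \\
$(iii)$ Each $G_n$ is either zero or an infinite-dimensional $\Q$-vector
space.

In particular, every subset of $\Z$ is of the form
$\{n \ | \ NK_n(R) \neq 0\}$ for some integral domain $R \supseteq \Q$.
\end{thm}
\begin{proof}
It is clear that $(i)$ implies $(ii)$. For a commutative $\Q$-algebra $R$,
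the group $NK_n(R)$ is the tensor product of a $\Q$-vector space with
$t\Q[t]$ by \cite[(0.3)]{CHWW}. So $(ii)$ implies $(iii)$.

Assume $(iii)$. Apply Lemma~\ref{lem:domain}, with $k = \Q$, to a family in
which each integer $m$ occurs $\dim_{\Q} G_m$ times. By Lemma~\ref{lem:E},
$E_j(\Q) = 0$ for $j \neq 0$, while $E_0(\Q) = \fm \otimes t\Q[t]$ has
countably infinite dimension. Hence
$NK_n(R) \cong G_n \otimes E_0(\Q) \cong G_n$.
\end{proof}

For a commutative $\Q$-algebra $R$, it is shown in \cite[Theorem~0.1]{CHWW}
that $K_n(R) \to K_n(R[t_1, \dots, t_r])$ is bijective if and only if
$NK_q(R) = 0$ for $n-r < q \le n$. Theorem~\ref{thm:main2} shows that this
criterion accounts for all implications between these homotopy invariance
statements, for varying $n$ and $r$. For instance, no finite number of
variables suffices to test $K_n$-regularity, even if one tests in all higher
degrees at once.

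\begin{cor}\label{cor:variables}
Let $n \in \Z$ and $r \ge 1$. Then there is an integral domain
$R \supseteq \Q$ such that $K_q(R) \to K_q(R[t_1, \dots, t_r])$ is bijective
for all $q \ge n$, but $K_n(R) \to K_n(R[t_1, \dots, t_{r+1}])$ is not.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main2}, we can choose $R$ so that $NK_q(R) \neq 0$
exactly for $q = n-r$. Now apply the above criterion.
\end{proof}

\end{document}
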